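\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\I{\mathcal I}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cN{\mathcal N}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\D{\Delta}\def\f{\varphi}
\def\l{\lambda}\def\s{\sigma}\def\wh{\widehat}\def\gh{\mathfrak h}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Sharp conditions for uniform convergence]{Sharp conditions for uniform convergence of the inverse Fourier transform for differential equations and Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The spectral functions $\s_\tau$ of a regular Hamiltonian system or differential equation are indexed by a Nevanlinna parameter $\tau$. Mogilevskii found boundary conditions which suffice for uniform convergence of the inverse Fourier transform. We give a necessary and sufficient condition for a class of systems which includes matrix equations of any even order with measurable coefficients and a weight degenerating like a power. For Sturm--Liouville equations with $p>0$ and an arbitrary weight $\D\ge0$ whose support contains the right endpoint, we extend the convergence to the energy space. We also determine exactly which $\tau$ require no condition at that endpoint, whatever the equation: the Kac class for absolute and uniform convergence, and the functions bounded on $i[1,\infty)$ for uniform convergence. An example shows that the natural extension of our criterion to all weights is false.
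\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Hamiltonian system
\begin{equation}\label{sys}
Jy'-B(t)y=\l\D(t)y,\qquad J=\begin{pmatrix}0&-I_d\\ I_d&0\end{pmatrix},\quad t\in\I=[a,b],
\end{equation}
with integrable matrix functions $B=B^*$ and $\D\ge0$, together with the differential equations that reduce to it. The basic one is the scalar equation
\begin{equation}\label{SL}
l[y]=-(py')'+qy=\l\D(t)y,\qquad t\in\I,
\end{equation}
where $1/p$, $q$, $\D$ are real and integrable, $\D\ge0$ and $\int_\I\D>0$.

For \eqref{SL} put $y^{[1]}=py'$ and fix the condition
\begin{equation}\label{bca}
\cos\alpha\cdot y(a)+\sin\alpha\cdot y^{[1]}(a)=0.
\end{equation}
Let $\f(\cdot,\l)$ be the solution with $\f(a,\l)=-\sin\alpha$, $\f^{[1]}(a,\l)=\cos\alpha$, and let $\wh y(s)=\int_\I\f(t,s)\D(t)y(t)\,dt$. A distribution function $\s$ is spectral if $y\mapsto\wh y$ is an isometry from $L^2_\D$ into $L^2(\s)$. Let $\cN$ be the class of Nevanlinna functions. The spectral functions $\s=\s_\tau$ correspond bijectively to the conditions $y^{[1]}(b)=\tau(\l)y(b)$ with $\tau\in\cN\cup\{\infty\}$ (see \cite{KK2} and, in this generality, \cite{M20}). Put
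\[
S_Ry(t)=\int_{[-R,R]}\f(t,s)\wh y(s)\,d\s(s).
\]
We say that the inverse transform of $y$ \emph{converges uniformly} on a set if $S_Ry\to y$ uniformly there as $R\to\infty$. It \emph{converges absolutely and uniformly} if, in addition, $\int_{|s|\ge R}|\f(t,s)\wh y(s)|\,d\s(s)\to0$ uniformly on that set.

Let $\cD$ consist of all $y$ such that $y,y^{[1]}\in AC(\I)$, \eqref{bca} holds, and $l[y]=\D f_y$ with $f_y\in L^2_\D$. The following theorem of Mogilevskii extends the classical expansion theorem and Atkinson's version of it \cite[Theorem 8.9.1]{Atk}.

\begin{theorem}[{\cite[Theorem 1.3]{M20}}]\label{old}
Let $\tau\in\cN$ and $y\in\cD$. The inverse transform of $y$ converges absolutely and uniformly on $\I$ under the following condition at $b$:

{\rm(bc1)} $y(b)=0$, in the case $\lim\tau(iR)/R\ne0$;

{\rm(bc2)} $y^{[1]}(b)=\tau(i\infty)y(b)$, in the case $\im\tau(iR)=O(1/R)$;

{\rm(bc3)} $y(b)=y^{[1]}(b)=0$, in the remaining case.
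\end{theorem}

Analogous sufficient conditions for systems are given in \cite[Theorem 4.4]{M20}, and for discrete spectrum in \cite{M20b}. For positive weights and boundary conditions affine in $\l$, uniform convergence was studied in \cite{Ful,Hin}, and Binding and \'Curgus \cite{BC} proved it on the form domain. Equiconvergence theorems, including results for generalized spectral functions, are surveyed in \cite{Min}.

We ask which conditions are really needed. For systems satisfying two trace inequalities the answer is Theorem \ref{crit}: uniform convergence holds if and only if the distance from the boundary value of $y$ to the suitably rescaled subspaces $\tau(\pm iR)$ tends to zero. This covers Dirac type systems and matrix equations of order $2r$ (Propositions \ref{dirac} and \ref{order}). No continuity of the coefficients is assumed.

To state the results for \eqref{SL}, let $p>0$, and let $\Sigma$ be the support of the measure $\D\,dt$. The components of $\I\setminus\Sigma$ are called gaps. Put
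\[
H=\Big\{y\in AC(\I):\int_\I p|y'|^2<\infty,\ \ y(a)=0\text{ if }\sin\alpha=0\Big\}.
\]
The \emph{energy space} $\cE$ consists of those $y\in H$ which solve $l[y]=0$ on each gap and satisfy \eqref{bca} if $a\notin\Sigma$. Every $S_Ry$ has the last two properties, so they cannot be avoided. Clearly $\cD\subset\cE$.

A gap is \emph{resonant} if some nonzero $z\in\cE$ vanishes outside it. Then $\wh z=0$, so functions from $\cE$ cannot be recovered on such a gap. Let $K$ be $\I$ with the resonant gaps removed. One has $K=\I$ if $\Sigma=\I$, and also under Atkinson's assumptions. Finally, put $M(\l)=-\f^{[1]}(b,\l)/\f(b,\l)$, and let
\[
\cN_1=\Big\{\tau\in\cN:\int_1^\infty\im\tau(iR)\,\frac{dR}R<\infty\Big\}
\]
be the Kac class \cite{KK1}. It contains all $\tau$ from the case (bc2).

\begin{theorem}\label{energy}
Let $p>0$, $b\in\Sigma$ and $\tau\in\cN\cup\{\infty\}$.

{\rm(i)} If $\tau\in\cN_1$, the inverse transform of every $y\in\cE$ converges absolutely and uniformly on $K$.

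{\rm(ii)} If $\tau(iR)=O(1)$, the inverse transform of every $y\in\cE$ converges uniformly on $K$.

{\rm(iii)} If $\tau=\infty$ or $\lim\tau(iR)/R\ne0$, the inverse transform of every $y\in\cE$ with $y(b)=0$ converges absolutely and uniformly on $K$.

{\rm(iv)} For any $\tau$, the inverse transform of every $y\in\cE$ vanishing near $b$ converges absolutely and uniformly on $K\cap[a,b']$ for each $b'<b$.

{\rm(v)} Let $y\in\cD$ and $y(b)=0\ne y^{[1]}(b)$. The inverse transform of $y$ converges absolutely and uniformly on $K$ if and only if $-(\tau+M)^{-1}\in\cN_1$.
\end{theorem}

\begin{theorem}\label{DJ}
Let $c\le p\le C$ and $c(b-t)^\kappa\le\D(t)\le C(b-t)^\kappa$, where $c>0$ and $\kappa\ge0$, and let $y\in\cE$. If $\kappa=0$, $y$ may instead be any continuous function of bounded variation, with $y(a)=0$ if $\sin\alpha=0$. Then the inverse transform of $y$ converges uniformly on $\I$ if and only if
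\[
y(b)=0\qquad\text{or}\qquad\tau(iR)=o\big(R^{1/(\kappa+2)}\big).
\]
\end{theorem}

For $p=1$, $q=0$ the power in Theorem \ref{DJ} is the order of $|M(iR)|$. This suggests that $\tau(iR)=o(|M(iR)|)$ is the right condition for every weight. The next theorem disproves this. It also shows that the classes in Theorem \ref{energy}\,(i),\,(ii) cannot be enlarged, and that a hypothesis such as $b\in\Sigma$ is needed in order to relax (bc1)--(bc3).

\begin{theorem}\label{sharp}
Let $p=1$ and $\alpha=-\pi/2$.

{\rm(i)} If $\tau(iR)\ne O(1)$, there is an equation with $q=0$, $\D>0$ such that $S_Ry(b)\not\to y(b)$ for every $y\in\cD$ with $y(b)\ne0$.

{\rm(ii)} If $\tau(iR)=O(1)$ and $\tau\notin\cN_1$, there is an equation with $q=0$, $\D>0$ such that $\int_\bR|\f(b,s)\wh y(s)|\,d\s=\infty$ for every $y\in\cD$ with $y(b)\ne0$.

{\rm(iii)} Let $\tau\in\cN$, and let $h\in\bR^2$ violate the condition of Theorem \ref{old} that corresponds to $\tau$. There is an equation with $b\notin\Sigma$ such that $S_Ry$ fails to converge pointwise to $y$ for every $y\in\cD$ with $(y(b),y'(b))=h$.

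{\rm(iv)} There are an equation with $q=0$, $\D>0$ and $\tau\in\cN$ with $\tau(iR)/M(iR)\to0$ such that $S_Ry(a)$ is unbounded for $y\equiv1$.
\end{theorem}

We do not obtain a criterion for an individual arbitrary weight when $y(b)\ne0$, nor new convergence results for sign-changing $p$.

The proofs compare $S_Ry$ with a mean of the resolvents at $\pm iR$, in the manner of Tauber's second theorem. The use of Tauberian arguments for eigenfunction expansions goes back to Levitan and Marchenko (see \cite{LS}). Our trace inequalities are related to the HELP inequality (see \cite{Kos}), and the role of $\cN_1$ for form domains is known from rank one perturbation theory \cite{HKS}.

\section{Preliminaries}
\subsection{Notations}
We write $|\cdot|$ and $(\cdot,\cdot)$ for the Euclidean norm and inner product. The norms in $L^2_\D$, $L^2(\s)$ and $C(\I)$ are $\|\cdot\|_\D$, $\|\cdot\|_\s$ and $\|\cdot\|_\infty$. Positive constants $c,C$ do not depend on $t$ or $R$, and $R\ge1$. For $h\in\bC^{2d}$ let $Q(h)=\frac1{2i}(Jh,h)$.

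For $\tau\in\cN$ the integral representation shows that $\tau(iR)/R$ has a finite limit and that $|\frac d{dR}\tau(iR)|\le R^{-1}\im\tau(iR)$. In particular, $\tau(iR)$ is bounded if $\tau\in\cN_1$.

\subsection{Hamiltonian systems and their spectral functions}
Fix a $d\times2d$ matrix $U$ of rank $d$ with $UJU^*=0$. Let $\f(\cdot,\l)$ be the matrix solution of \eqref{sys} with $\f(a,\l)=-JU^*$, and put $Vy=\wh y=\int_\I\f^*(t,\cdot)\D(t)y(t)\,dt$. We assume throughout:

(A1) if $u\in AC(\I)$, $Ju'-Bu=\D f$ with $f\in L^2_\D$, and $\D u=0$ a.e., then $u=0$.

\noindent Equation \eqref{SL} is a system for the vector $(y,y^{[1]})$ with weight ${\rm diag}(\D,0)$. It satisfies (A1) by \cite[Proposition 5.11 and Theorem 5.12]{M20}.

For a system, $\cD$ is the set of $u\in AC(\I)$ with $Uu(a)=0$ and $Ju'-Bu=\D f_u$, $f_u\in L^2_\D$. Lagrange's identity reads
\begin{equation}\label{lag}
(f_u,v)_\D-(u,f_v)_\D=(Ju(b),v(b)),\qquad u,v\in\cD.
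\end{equation}
By (A1), $\|\cdot\|_\D$ is a norm on the finite-dimensional space of solutions of $Ju'=Bu$. Variation of constants therefore gives
\begin{equation}\label{sup}
\|u\|_\infty\le C(\|u\|_\D+\|f_u\|_\D),\qquad u\in\cD,
\end{equation}
and shows that $\cD$ is complete in the norm on the right.

We use the following facts from \cite{M15}, in the form given in \cite[Theorems 2.2, 3.14, Propositions 3.8, 3.17 and the proof of Proposition 4.3]{M20}. Under (A1) the spectral functions $\s=\s_\tau$ are indexed by all relation-valued Nevanlinna functions $\tau$. Each $\tau(\l)$ is a $d$-dimensional subspace of $\bC^{2d}$ on which $\im\l\cdot Q\le0$. (A scalar $\tau(\l)$ is identified with its graph, and $\infty$ with $\{0\}\oplus\bC$.) For nonreal $\l$ and $f\in L^2_\D$ there is a unique $w=G_\l f\in\cD$ with $f_w=\l w+f$ and $w(b)\in\tau(\l)$. As an operator in $L^2_\D$,
\begin{equation}\label{res}
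G_\l=V^*(s-\l)^{-1}V.
\end{equation}
If $F\in L^2(\s)$ has bounded support, then $V^*F=\int\f(\cdot,s)\,d\s(s)F(s)$.

For $t\in\I$, $\xi\in\bC^{2d}$ and $y\in L^2_\D$ define
\[
k(R,t,\xi)=R\,\Big\|\frac{\f^*(t,s)\xi}{s-iR}\Big\|_\s^2,\qquad
\omega_y(R)=R\,\Big\|\frac{s\,\wh y(s)}{s-iR}\Big\|_\s^2.
\]

\begin{lemma}\label{dual}
{\rm(i)} If $|(u(t),\xi)|\le\gamma(R^{1/2}\|u\|_\D+R^{-1/2}\|f_u\|_\D)$ for all $u\in\cD$, then $k(R,t,\xi)\le4\gamma^2$. In particular, $k(R,t,\xi)\le CR|\xi|^2$.

{\rm(ii)} For $\l=\pm iR$ and all $t\in\I$,
\[
(G_\l f)(t)=\int_\bR\f(t,s)\,d\s(s)\frac{\wh f(s)}{s-\l},
\]
and the integral converges absolutely. For $w=G_\l f$ one has $\|w\|_\D\le\|f\|_\D/R$ and $\|f_w\|_\D\le\|f\|_\D$, and $\|w\|_\infty\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $F\in L^2(\s)$ have bounded support, and let $w=\int\f(\cdot,s)\,d\s\,F(s)/(s-\l)$. Then $w\in\cD$ and $f_w=V^*(sF/(s-\l))$. Hence
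\[
\|w\|_\D\le\|F\|_\s/R,\qquad\|f_w\|_\D\le\|sF/(s-\l)\|_\s\le\|F\|_\s.
\]
Thus $|(w(t),\xi)|\le2\gamma R^{-1/2}\|F\|_\s$, and (i) follows by duality and \eqref{sup}. Now let $F$ run over the truncations of $\wh f$. The functions $w$ converge in $\cD$, and so uniformly. The limit is $G_\l f$ by \eqref{res} and (A1). The last claim follows from \eqref{sup}, because $\|s\wh f/(s-\l)\|_\s\to0$.
\end{proof}

\section{Uniform convergence for Hamiltonian systems}
Let $S_Ry(t)=\int_{[-R,R]}\f(t,s)\,d\s(s)\wh y(s)$, and introduce the means
\[
A_Ry(t)=\int_\bR\frac{R^2}{s^2+R^2}\,\f(t,s)\,d\s(s)\wh y(s)=-\frac{iR}2\big(G_{iR}y-G_{-iR}y\big)(t).
\]
By Fubini's theorem, $A_Ry=\int_0^\infty2xR^2(x^2+R^2)^{-2}S_xy\,dx$. Hence convergence of $S_Ry$, uniformly or at a point, implies the same convergence of $A_Ry$ to the same limit.

Write $d\s=\Psi\,d\varrho$ with a scalar measure $\varrho$. In the definition of absolute convergence, $|\f\wh y|\,d\s$ is now replaced by $|\f\Psi\wh y|\,d\varrho$.

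\begin{lemma}\label{taub}
For $y\in L^2_\D$ and $k=k(R,t,\xi)$,
\begin{gather}
|(S_Ry(t)-A_Ry(t),\xi)|\le\sqrt{k\,\omega_y(R)},\label{t1}\\
\int_{|s|\ge x}|(\f(t,s)\Psi(s)\wh y(s),\xi)|\,d\varrho\le\frac4\pi\int_x^\infty\sqrt{k\,\omega_y(R)}\,\frac{dR}R,\quad x\ge1,\label{t2}\\
|(S_Ry(t),\xi)|+|(A_Ry(t),\xi)|\le3\sqrt{Rk}\,\|y\|_\D.\label{t3}
\end{gather}
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\int_\bR\frac{R|s|}{s^2+R^2}\,|(\f\Psi\wh y,\xi)|\,d\varrho\le\sqrt{k\,\omega_y(R)}.
\]
Since $|\chi_{[-R,R]}(s)-R^2/(s^2+R^2)|\le R|s|/(s^2+R^2)$, this gives \eqref{t1}. Since $\int_x^\infty|s|(s^2+R^2)^{-1}dR\ge\pi/4$ for $|s|\ge x$, it gives \eqref{t2}. Finally, \eqref{t3} follows from the Cauchy--Schwarz inequality and $\chi_{[-R,R]}(s)\le2R^2/(s^2+R^2)$.
\end{proof}

For $y\in\cD$ put $h=y(b)$ and $u_\l=y-G_\l(f_y-\l y)$. This is the solution of \eqref{sys} determined by $Uu_\l(a)=0$ and $h-u_\l(b)\in\tau(\l)$. We write $u_\pm=u_{\pm iR}$.

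\begin{lemma}\label{layer}
For $y\in\cD$,
\begin{gather}
A_Ry=y-\tfrac12(u_++u_-)-\tfrac12(G_{iR}+G_{-iR})f_y,\label{l1}\\
\wh f_y(s)-s\wh y(s)=\f^*(b,s)Jh,\label{l2}\\
u_+(t)-u_-(t)=-2i\int_\bR\frac R{s^2+R^2}\,\f(t,s)\,d\s(s)\big(\wh f_y(s)-s\wh y(s)\big),\label{l3}\\
k(R,b,Jh)=\tfrac12|(u_+(b)-u_-(b),Jh)|,\label{l4}\\
\sqrt{\omega_y(R)}\le R^{-1/2}\|f_y\|_\D+\sqrt{k(R,b,Jh)}.\label{l5}
\end{gather}
\end{lemma}
\begin{proof}
The identity $-\l G_\l y=y-u_\l-G_\l f_y$ gives \eqref{l1}. Formula \eqref{l2} is \eqref{lag} for $y$ and the columns of $\f(\cdot,s)$, and it implies \eqref{l5}. Lemma \ref{dual}\,(ii) gives \eqref{l3}. Putting $t=b$ there and using \eqref{l2}, we obtain \eqref{l4}.
\end{proof}

Let $E$ be a Hermitian matrix with $EJ=-JE$ and $e:=\|E\|<1/2$. Let $P$ be the orthoprojection onto $\ker(E-e)$. The matrix $R^E=\exp(E\log R)$ preserves the form $(J\cdot,\cdot)$. Our second assumption is:

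(A2) for all large $R$ and all $u\in\cD$,
\begin{gather}
R^e\|Pu\|_\infty+|R^Eu(b)|\le C\big(R^{1/2}\|u\|_\D+R^{-1/2}\|f_u\|_\D\big),\label{a}\\
|R^Eu(b)|\le C\big(R^e\|Pu\|_\infty+R^{-1/2}\|f_u\|_\D\big).\label{b}
\end{gather}

\begin{theorem}\label{crit}
Assume {\rm(A1)} and {\rm(A2)}, and let $\s=\s_\tau$ be any spectral function. For $y\in\cD$, one has $PS_Ry\to Py$ uniformly on $\I$ if and only if
\[
\delta_0(R):=\sum_\pm\dist\big(Py(b),\,R^E\tau(\pm iR)\big)\to0.
\]
If $\int_1^\infty\sqrt{\delta_0(R)}\,dR/R<\infty$, the convergence is absolute and uniform.

More precisely, let $\delta(R)=\sum_\pm\dist(R^{E-e}y(b),R^E\tau(\pm iR))$ and $\varepsilon(R)=R^{-e-1/2}\|f_y\|_\D$. Then for large $R$, with $C$ independent of $y$,
\begin{gather}
\|P(S_Ry-y)\|_\infty\le C\big(\sqrt{|y(b)|\,\delta(R)}+\varepsilon(R)\big),\label{up}\\
\delta(R)\le C\big(\|P(A_Ry-y)\|_\infty+\varepsilon(R)\big).\label{low}
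\end{gather}
\end{theorem}
\begin{proof}
Put $x_\pm=R^Eu_\pm(b)$ and $X=|x_+|+|x_-|$. By \eqref{lag},
\[
R\|u_\pm\|_\D^2=\pm Q(x_\pm)\le\tfrac12|x_\pm|^2.
\]
Since $f_{u_\pm}=\pm iRu_\pm$, inequality \eqref{a} yields
\begin{equation}\label{pos}
\pm Q(x_\pm)\ge c|x_\pm|^2,\qquad\|Pu_\pm\|_\infty\le CR^{-e}X.
\end{equation}
If $Q(x_+-v)\le0$, then $0\ge c|x_+|^2-|x_+||v|-\frac12|v|^2$, so that $|x_+|\le C|v|$. The same holds for $x_-$ with $-Q$ in place of $Q$. We use this twice.

First, $R^Eh-x_\pm\in R^E\tau(\pm iR)$. Taking $v=R^Eh-z$ with an arbitrary $z\in R^E\tau(\pm iR)$, we get
\begin{equation}\label{X}
R^e\delta(R)\le X\le CR^e\delta(R).
\end{equation}
Second, taking $v=x_++x_-$, we get $X\le C|x_++x_-|$.

By \eqref{a} and Lemma \ref{dual},
\begin{equation}\label{kk}
k(R,t,\xi)\le CR^{-2e}|\xi|^2\quad(\xi=P\xi),\qquad\|PG_{\pm iR}f_y\|_\infty\le C\varepsilon(R).
\end{equation}
By \eqref{l4} and \eqref{X}, $k(R,b,Jh)\le\frac12X|R^Eh|\le CR^{2e}|h|\delta(R)$. Together with \eqref{l5} this gives, for unit vectors $\xi=P\xi$,
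\begin{equation}\label{kw}
\sqrt{k(R,t,\xi)\,\omega_y(R)}\le C\big(\sqrt{|h|\delta(R)}+\varepsilon(R)\big).
\end{equation}
Since $\delta\le2|h|$, estimate \eqref{up} follows from \eqref{t1}, \eqref{l1} and \eqref{pos}--\eqref{kw}.

To prove \eqref{low}, let $w=u_++u_-$. Then $\|f_w\|_\D\le R^{1/2}X$. Apply \eqref{b} to $w$ with $LR$ in place of $R$, where $L\ge1$:
\[
X\le C|R^Ew(b)|\le CL^e|(LR)^Ew(b)|\le CL^{2e}R^e\|Pw\|_\infty+CL^{e-1/2}X.
\]
As $e<1/2$, the last term is absorbed for a fixed large $L$. Thus $\delta(R)\le C\|Pw\|_\infty$, and \eqref{l1} and \eqref{kk} give \eqref{low}.

Finally, $R^{E-e}h-Ph$ decays like a negative power of $R$, and hence so does $\delta-\delta_0$. The criterion now follows from \eqref{up} and \eqref{low}. Under the integral condition, \eqref{t2} and \eqref{kw} show that the absolute tails tend to zero uniformly. The limit is $Py$ by \eqref{up}, because $\liminf\delta(R)=0$.
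\end{proof}

\begin{proposition}\label{dirac}
Let $\D(t)\ge c\|\D(t)\|I$ and $\int_\I\|\D\|>0$. Then {\rm(A1)} and {\rm(A2)} hold with $E=0$. Thus, for $y\in\cD$, $S_Ry\to y$ uniformly if and only if $\dist(y(b),\tau(\pm iR))\to0$ for both signs.
\end{proposition}
\begin{proof}
Let $Y_0$ be a fundamental matrix of $Ju'=Bu$, and put $v=Y_0^{-1}u$. Then $|v'|\le C|\D f_u|$, so
\[
\|u\|_\infty^2\le C\Big(\min|v|^2+\int_\I|v||v'|\Big)\le C\big(\|u\|_\D^2+\|u\|_\D\|f_u\|_\D\big).
\]
This gives (A1) and \eqref{a}. Inequality \eqref{b} is trivial, since $P=I$.
\end{proof}

\section{Uniform convergence for differential equations}
\subsection{Equations with matrix-valued coefficients}
Consider the equation
\begin{equation}\label{high}
\sum_{j=0}^r(-1)^j\big(p_{r-j}y^{(j)}\big)^{(j)}=\l\D y
\end{equation}
with integrable Hermitian matrices $p_j$. Its quasi-derivatives are $y^{[j]}=y^{(j)}$ for $j<r$, $y^{[r]}=p_0y^{(r)}$, and $y^{[r+j]}=-(y^{[r+j-1]})'+p_jy^{(r-j)}$ for $1\le j\le r$. The equation is a system \eqref{sys} for the vector $(y,\dots,y^{[r-1]},y^{[2r-1]},\dots,y^{[r]})$ with weight ${\rm diag}(\D,0,\dots,0)$; see \cite[Proposition 5.2]{M20}.

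\begin{proposition}\label{order}
Let $cI\le p_0\le CI$ and $c(b-t)^\kappa I\le\D\le C(b-t)^\kappa I$ with $\kappa\ge0$. Then {\rm(A1)} and {\rm(A2)} hold, where $E$ multiplies the component $y^{[j]}$ by
\[
e_j=\frac{2r-1-2j}{2(2r+\kappa)}.
\]
Here $P$ selects the component $y$. Thus Theorem \ref{crit} is a criterion for uniform convergence of the inverse transform for \eqref{high}.
\end{proposition}
\begin{proof}
(A1) is clear, since $\D>0$ a.e. For an interval $T=[t_0,t_0+\ell]\subset\I$ put $W=\int_T(b-t)^\kappa dt$. We claim that for all sufficiently small $\ell$,
\begin{equation}\label{loc}
\sum_{j<2r}\ell^j\max_T|u^{[j]}|\le C\big(W^{-1/2}\|u\|_{L^2_\D(T)}+\ell^{2r-1}W^{1/2}\|f_u\|_\D\big).
\end{equation}
The functions $v_j(x)=\ell^ju^{[j]}(t_0+\ell x)$, $0\le x\le1$, satisfy
\begin{gather*}
v_j'=v_{j+1}\quad(j<r-1),\qquad v_{r-1}'=p_0^{-1}v_r,\\
v_{r+j-1}'=-v_{r+j}+\ell^{2j}p_jv_{r-j}\quad(1\le j\le r).
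\end{gather*}
The norm of $\ell^{2j}p_j(t_0+\ell\,\cdot)$ in $L^1(0,1)$ is $O(\ell)$. The right side of \eqref{loc} dominates a multiple of $(\int_0^1(1-x)^\kappa|v_0|^2)^{1/2}+\int_0^1|v_{2r}|$.

If the claim fails, there is a sequence along which this expression and $\ell$ tend to zero, while $\sum_{j<2r}\max|v_j|=1$. The derivatives $v_j'$ are bounded up to terms tending to zero in $L^1$. So along a subsequence the $v_j$, $j<2r$, converge uniformly, and the rescaled $p_0^{-1}$ converge weak-$*$ to a uniformly positive matrix function. In the limit $v_0=0$, and the limiting equations give successively $v_1=\dots=v_{2r-1}=0$. This contradiction proves \eqref{loc}.

For $t\in\I$ and large $R$, choose $T\ni t$ with $\ell^{2r-1}W=1/R$. Then $\ell^{2r+\kappa}\le(\kappa+1)/R$, with equality if $t=b$. The right side of \eqref{loc} is at most
\[
C\ell^{r-1/2}\big(R^{1/2}\|u\|_\D+R^{-1/2}\|f_u\|_\D\big),
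\]
which proves \eqref{a}. For \eqref{b}, take $t=b$ and use $W^{-1/2}\|u\|_{L^2_\D(T)}\le C\max|u|$.
\end{proof}

\subsection{Scalar Sturm--Liouville equations}
In this subsection $p>0$ and $b\in\Sigma$. From now on $y$, $u_\l$, $S_Ry$, $A_Ry$ and $G_\l f$ denote first components. We equip $H$ with the norm $\|y\|_H^2=\int p|y'|^2+|y(a)|^2$. Then $H$ embeds compactly in $C(\I)$, and $\cE$ is closed in $H$. Let
\[
\gh[y,z]=\int_\I(py'\bar z'+qy\bar z)-\cot\alpha\cdot y(a)\overline{z(a)},
\]
where the last term is omitted if $\sin\alpha=0$. Integration by parts gives
\begin{equation}\label{form}
\gh[y,z]=(f_y,z)_\D+y^{[1]}(b)\overline{z(b)},\qquad y\in\cD,\ z\in H.
\end{equation}

\begin{remark}\label{ident}
Let $y\in\cE$. Suppose that a sequence in $\cD$ converges to $y$ in $L^2_\D$, and converges to some $w$ uniformly on $K\cap[a,b']$ for each $b'<b$. By continuity, $w=y$ on $\Sigma\setminus\{b\}$. On a nonresonant gap, $w$ is a limit of solutions of $l[u]=0$. So $w-y$, continued by zero outside the gap, belongs to $\cE$ and therefore vanishes. Thus $w=y$ on $K\setminus\{b\}$, and also at $b$ if the convergence is uniform on $K$.
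\end{remark}

The conditions $y^{[1]}(b)=0$ and $y(b)=0$ define self-adjoint operators with discrete spectra \cite[Corollary 5.16]{M20}. Let $\phi_j$ and $\theta_j$ be their real orthonormal eigenfunctions, with eigenvalues $\l_j$ and $\mu_j$ respectively. Put $y_j=(y,\phi_j)_\D$.

\begin{lemma}\label{mercer}
There is $c_0$ such that $\nu_j:=\l_j+c_0\ge1$, $\mu_j+c_0\ge1$, and:

{\rm(i)} $\sum\nu_j|y_j|^2\le C\|y\|_H^2$ for $y\in\cE$, and $\sum(\mu_j+c_0)|(y,\theta_j)_\D|^2<\infty$ if also $y(b)=0$;

{\rm(ii)} $\sum\phi_j(t)^2/\nu_j$ converges uniformly on $K$;

{\rm(iii)} $y=\sum y_j\phi_j$ absolutely and uniformly on $K$ for $y\in\cE$.
\end{lemma}
\begin{proof}
Let $Z=\{z\in\cE:z=0\text{ on }\Sigma\}$, and let $\cE_1=\cE\ominus Z$ in $H$. Each $z\in Z$ vanishes on $K$. Integration by parts on the gaps shows that $\gh[y,z]=0$ for $y\in\cE$ and $z\in Z$. By weak compactness and the compact embedding:

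$(*)$ a sequence in $\cE_1$ that is bounded in $H$ and tends to zero in $L^2_\D$ tends to zero uniformly.

\noindent Since $\gh[y,y]=\|y\|_H^2+O(\|y\|_\infty^2)$, it follows from $(*)$ that for large $c_0$ the form $\gh_0=\gh+c_0(\cdot,\cdot)_\D$ satisfies
\[
\gh_0[y,y]\ge\tfrac12\|y\|_H^2+\|y\|_\D^2,\qquad y\in\cE_1.
\]
Hence $\gh_0[y,y]\ge\|y\|_\D^2$ on all of $\cE$. By \eqref{form}, $\gh_0[y,\phi_j]=\nu_jy_j$, and similarly for $\theta_j$ when $y(b)=0$. So the lower bounds on the eigenvalues hold, and (i) is Bessel's inequality for $\gh_0$.

Next, $\sum_{j>n}\phi_j(t)^2/\nu_j$ is the supremum of $|y(t)|^2$ over finite combinations $y$ of the $\phi_j$, $j>n$, with $\gh_0[y,y]=1$. Such $y$ satisfy $\|y\|_\D^2\le1/\min_{j>n}\nu_j\to0$. Applying $(*)$ to their $\cE_1$-components proves (ii). Statement (iii) follows from (i), (ii) and Remark \ref{ident}.
\end{proof}

\begin{lemma}\label{decay}
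Let $u=\f(\cdot,\pm iR)$, $b'<b$ and $n\in\mathbb N$. Then
\[
\max_{[a,b']}|u|\le CR^{-n}\|u\|_\D,\qquad\|u\|_\infty\le C|u(b)|.
\]
\end{lemma}
\begin{proof}
Increasing $b'$, we may assume that $\int_a^{b'}\D>0$ and that $l[w]=0$ has a positive solution $w$ on $[b',b]$. There put $v=u/w$ and $dx=dt/(pw^2)$. Then $v_{xx}=\mp iRpw^4\D v$, so $(|v|^2)_{xx}=2|v_x|^2$. In particular, $|v|^2$ is convex in $x$.

Let $T_1,T_2,T_3\subset[b',b]$ be consecutive intervals, each of positive $\D$-measure. By convexity, $\max_{T_2}|v|^2\le|v(t_1)|^2+|v(t_3)|^2$ for all $t_1\in T_1$, $t_3\in T_3$. Averaging gives $\max_{T_2}|v|\le C\|u\|_{L^2_\D(T_1\cup T_3)}$. Again by convexity, the integral of $|v_x|^2$ over the middle third of $T_2$ is at most $C\max_{T_2}|v|^2$. So at some $t_*\in T_2$, Lagrange's identity gives
\[
R\int_a^{t_*}\D|u|^2=|\im(v_x\bar v)(t_*)|\le C\int_{T_1\cup T_3}\D|u|^2.
\]
Since $b\in\Sigma$, we can use $2n+2$ consecutive triples of this kind. We obtain $\|u\|_{L^2_\D(a,b')}\le CR^{-n-1}\|u\|_\D$. The first claim now follows from \eqref{sup} on $[a,b']$.

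Moreover, $\|u\|_\D^2=|u(b)|^2\im M(iR)/R\le C|u(b)|^2$. This gives the second claim on $[a,b']$, and convexity extends it to $[b',b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We begin with identities and estimates common to all parts. Let $\l=\pm iR$, and put
\[
\Gamma=-\frac1{\tau+M},\qquad N=\frac{\tau M}{\tau+M},\qquad g_\l=\frac{\f(\cdot,\l)}{\f^{[1]}(b,\l)}.
\]
For $\tau=\infty$ this means $\Gamma=0$ and $N=M$. For $y\in\cD$,
\begin{equation}\label{ub}
u_\l(b)=\frac{\tau y(b)-y^{[1]}(b)}{\tau+M},\qquad u_\l^{[1]}(b)=-Mu_\l(b).
\end{equation}
All boundary values occur in $\cD$, as one sees from $\f(\cdot,\pm i)$. Write $k(R,t)=k(R,t,(1,0))$ and $k_1(R)=k(R,b,(0,1))$. Then \eqref{l4} and \eqref{ub} give
\begin{equation}\label{kb}
k(R,b)=\im\Gamma(iR),\qquad k_1(R)=\im N(iR).
\end{equation}

Let $G^0_\l$, $k^0$ and $\omega_y^0$ correspond to $\tau=0$, so that
\[
k^0(R,t)=\sum\frac{R\phi_j(t)^2}{\l_j^2+R^2},\qquad\omega^0_y(R)=\sum\frac{R\l_j^2|y_j|^2}{\l_j^2+R^2}.
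\]
By \eqref{form} and Lemma \ref{mercer}, $g_\l=\sum\phi_j(b)\phi_j/(\l_j-\l)$ on $K$. For $y\in\cE$ put
\[
\beta=-\l\int_\I g_\l y\D=\sum\frac\l{\l-\l_j}\,y_j\phi_j(b).
\]
Lemma \ref{mercer} shows that $\beta$ and $\omega_y^0$ are bounded, that $g_\l\to0$ and $k^0\to0$ uniformly on $K$, and that
\begin{equation}\label{int0}
\sup_{t\in K}\int_1^\infty k^0(R,t)\frac{dR}R<\infty,\qquad\int_1^\infty\omega_y^0(R)\frac{dR}R<\infty.
\end{equation}

For real $s$, a comparison of equations and boundary conditions gives
\[
\frac{\f(\cdot,s)}{s-\l}=G^0_\l\f(\cdot,s)+\frac{\f^{[1]}(b,s)}{s-\l}\,g_\l.
\]
At a point $t\in K$, the first term on the right is the Fourier transform of $\sum\phi_j(t)\phi_j/(\l_j-\l)$. Integrating the identity against $y\D$ instead, we find that $s\wh y/(s-\l)$ equals the transform of $y+\l G_\l^0y$ minus $\beta\f^{[1]}(b,s)/(s-\l)$. Parseval's equality for $\s$ therefore yields
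\begin{equation}\label{key}
\big|\sqrt{k(R,t)}-|g_\l(t)|\sqrt{k_1}\,\big|\le\sqrt{k^0(R,t)},\qquad
\sqrt{\omega_y}\le\sqrt{\omega_y^0}+|\beta|\sqrt{k_1}.
\end{equation}
By \eqref{t2}, the Cauchy--Schwarz inequality and Remark \ref{ident}, absolute and uniform convergence on $K$ follows from
\begin{equation}\label{goal}
\sup_{t\in K}\int_1^\infty k(R,t)\frac{dR}R<\infty,\qquad\int_1^\infty\omega_y(R)\frac{dR}R<\infty.
\end{equation}
The same is true for the family of sets $K\cap[a,b']$.

(i) We have $N=\tau/(1-\tau g_\l(b))$, where $\tau$ is bounded and $g_\l(b)\to0$. Hence for $\l=iR$ with $R$ large,
\[
k_1=\frac{\im\tau+|\tau|^2\im g_\l(b)}{|1-\tau g_\l(b)|^2}\le C\big(\im\tau(iR)+k^0(R,b)\big).
\]
Now \eqref{int0} and \eqref{key} give \eqref{goal}.

(ii) Here $N$ is bounded. By \eqref{key}, $\omega_y$ is bounded and $k\to0$ uniformly on $K$. So $S_Ry-A_Ry\to0$ uniformly on $K$, by \eqref{t1}. Checking the boundary condition at $b$, we get
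\[
-\l G_\l y=\sum\frac\l{\l-\l_j}\,y_j\phi_j+N\beta g_\l.
\]
This tends to $y$ uniformly on $K$, and hence so does $A_Ry$.

(iv) Both $\|g_\l\|_\D$ and $k_1/R$ are bounded. Lemma \ref{decay} gives $g_\l=O(R^{-2})$ on each $[a,b']$, and consequently $\beta=O(R^{-1})$. So \eqref{key} gives \eqref{goal} on $K\cap[a,b']$.

(v) By Lemma \ref{decay}, $|g_\l(t)|\le C|g_\l(b)|$. Using \eqref{key} at $t$ and at $b$, together with \eqref{kb}, we get
\begin{equation}\label{kt}
k(R,t)\le C\big(k^0(R,t)+k^0(R,b)+\im\Gamma(iR)\big),\qquad t\in K.
\end{equation}
Also $\omega_y\le C(1/R+\im\Gamma(iR))$ by \eqref{l5}. Hence $\Gamma\in\cN_1$ implies \eqref{goal}.

For the converse, note that $\int_1^\infty(s^2+R^2)^{-1}dR\le\pi/(1+|s|)$. So \eqref{l3} and Lemma \ref{dual}\,(ii) show that, for every $y\in\cD$,
\begin{equation}\label{nec}
\int_\bR|\f(b,s)\wh y(s)|\,d\s<\infty\ \Longrightarrow\ \int_1^\infty|u_+(b)-u_-(b)|\frac{dR}R<\infty.
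\end{equation}
In the present case $u_\l(b)=y^{[1]}(b)\Gamma(\l)$, so $\Gamma\in\cN_1$.

(iii) Now $\im\Gamma(iR)=O(1/R)$, and \eqref{kt} gives the first condition in \eqref{goal}. By \eqref{kb} and monotone convergence, $\f(b,\cdot)\in L^2(\s)$. Hence \eqref{l2} and \eqref{sup} give $\|s\wh z\|_\s\le C(\|z\|_\D+\|f_z\|_\D)$ for $z\in\cD$ with $z(b)=0$. Put $a_j=(y,\theta_j)_\D$, $\mu_j'=\mu_j+c_0$ and $z=\sum_{\mu_j'\le R}a_j\theta_j$. Then
\[
\omega_y(R)\le2R\|y-z\|_\D^2+\frac2R\|s\wh z\|_\s^2\le C\sum_j\min\big(R,(\mu_j')^2/R\big)|a_j|^2.
\]
So $\int_1^\infty\omega_y\,dR/R\le C\sum\mu_j'|a_j|^2$, which is finite by Lemma \ref{mercer}.
\end{proof}

\begin{remark}
Statement (iv) extends to an equation on $[a,b)$ with a singular endpoint $b$, provided $\D$ does not vanish a.e.\ near $b$. Indeed, each of its spectral functions is also spectral for the restrictions to compact intervals $[a,b_1]$. There are such intervals, with $b_1$ arbitrarily close to $b$, on which Theorem \ref{energy} applies.
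\end{remark}

\begin{proof}[Proof of Theorem \ref{DJ}]
Here $\cE=H$ and $K=\I$. Proposition \ref{order} applies with $E={\rm diag}(e,-e)$ and $2e=1/(\kappa+2)$. We first choose $z=z_R\in H$ such that
\[
\|y-z\|_\infty\to0,\qquad\|z\|_H^2+R\|y-z\|_\D^2=o(R^{2e}).
\]
If $y\in H$, take $z=y$. If $\kappa=0$ and $y$ is continuous of bounded variation, interpolate $y$ linearly on a uniform partition with mesh comparable to $R^{-1/2}$. Let $o_i$ be the oscillations of $y$ on its intervals. Then $\sum o_i^2\le\max o_i\cdot{\rm Var}\,y\to0$, and the second expression above is at most $C(1+R^{1/2}\sum o_i^2)$.

Put $y_R=\sum_{\nu_j\le R}(z,\phi_j)_\D\phi_j\in\cD$. By \eqref{kk} for $\tau=0$, we have $\sum_{\nu_j\le x}\phi_j(t)^2\le Cx^{1-2e}$. Summing dyadically, $\sum_{\nu_j>R}\phi_j(t)^2/\nu_j\le CR^{-2e}$. So Lemma \ref{mercer} gives
\[
R^{2e}\|z-y_R\|_\infty^2+R\|z-y_R\|_\D^2+R^{-1}\|f_{y_R}\|_\D^2\le C\|z\|_H^2=o(R^{2e}).
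\]
Thus $y_R\to y$ uniformly. By \eqref{t3} and \eqref{kk}, both $S_R(y-y_R)$ and $A_R(y-y_R)$ tend to zero uniformly.

Apply \eqref{up} and \eqref{low} to $y_R$. We have $\varepsilon(R)\to0$ and $y_R^{[1]}(b)=0$, and $R^E\tau(\pm iR)$ is the graph of $R^{-2e}\tau(\pm iR)$. Therefore
\[
\delta(R)=\frac{2|y_R(b)|\,|\tau(iR)|}{(R^{4e}+|\tau(iR)|^2)^{1/2}},
\]
which is understood as $2|y_R(b)|$ for $\tau=\infty$. Hence $S_Ry\to y$ uniformly if and only if $\delta(R)\to0$. This is the stated condition.
\end{proof}

\subsection{Examples}
For $-y''=\l y$ on $[0,1]$ with $y'(0)=0$ and $\tau=\sqrt\l$, the expansion in \cite[Assertion 5.18]{M20} is proved for $y\in\cD$ with $y(1)=y'(1)=0$. Here $|\Gamma(iR)|\le1/\im\tau(iR)=O(R^{-1/2})$. So the condition $y'(1)=0$ is superfluous by Theorem \ref{energy}\,(v), while $y(1)=0$ is necessary by Theorem \ref{DJ}.

\begin{proof}[Proof of Theorem \ref{sharp}]
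We need a standard estimate of $M$ for $q=0$. Let $\psi=\f(\cdot,iR)/\f(b,iR)$ and $[\chi]^2=\int|\chi'|^2+R\|\chi\|_\D^2$. By \eqref{form}, $-M(iR)=\int\psi'\bar\chi'-iR(\psi,\chi)_\D$ whenever $\chi(b)=1$. Hence $[\psi]^2/\sqrt2\le|M(iR)|\le[\psi][\chi]$, and so $|M(iR)|\le\sqrt2[\chi]^2$. With $W(\ell)=\int_{b-\ell}^b\D$ this gives
\begin{equation}\label{M}
\tfrac16\min\big(1/\ell,RW(\ell)\big)\le|M(iR)|\le\sqrt2\big(1/\ell+RW(\ell)\big).
\end{equation}
For the upper bound, take $\chi$ linear on $[b-\ell,b]$ and zero elsewhere. For the lower bound, either $|\psi|\ge1/2$ on $[b-\ell,b]$, or $\int|\psi'|^2\ge1/(4\ell)$.

Given $R_n\uparrow\infty$, define $\D=1/R_n$ on $[1-\frac1n,1-\frac1{n+1})$ for $n\ge1$. For this weight on $[0,1]$, \eqref{M} yields
\begin{equation}\label{slow}
|M(iR)|\le3n\qquad\text{for }R\le R_n.
\end{equation}

(i) Choose $R_n$ with $|\tau(iR_n)|\ge n^2$. By \eqref{ub} and \eqref{slow}, $u_{\pm iR_n}(b)\to y(b)$. So $A_{R_n}y(b)\to0\ne y(b)$ by \eqref{l1}.

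(ii) Choose $R_n$ with $\int_{R_{n-1}}^{R_n}\im\tau(iR)\,dR/R\ge n$, and put $g=g_{iR}(b)=-1/M(iR)$. By \eqref{ub},
\[
u_+(b)-u_-(b)=2i\,\frac{y'(b)(\im g+|g|^2\im\tau)-y(b)\im(\tau g)}{|1-\tau g|^2}.
\]
Since all $\l_j\ge0$, we have $\re g\ge0$, and so $\re g\ge|g|-\im g$. Also $g\to0$ and $\tau$ is bounded. Hence, for large $R$,
\[
|u_+(b)-u_-(b)|\ge c|g|\im\tau-C\im g.
\]
The first term is not integrable against $dR/R$, by \eqref{slow}. The second is integrable, by \eqref{int0}. It remains to apply \eqref{nec}.

(iii) We have $\dist(h,\tau(iR))\ne O(1/R)$. Indeed, for $h=(0,1)$ such a bound would give (bc1), and for $h=(1,D)$ it would give $\tau(iR)-D=O(1/R)$, that is, (bc2).

Take $\I=[0,2]$. On $[1,2]$ let $\D=0$, and choose a constant $q=-x^2$, $x\in[\pi,2\pi]$, such that the solution with data $h$ at $2$ vanishes at $1$. The real transfer matrix from $2$ to $1$ carries $\tau$ to some $\tilde\tau\in\cN\cup\{\infty\}$ with $\dist((0,1),\tilde\tau(iR))\ne O(1/R)$. Thus $\tilde\tau(iR)=o(R)$. Choose $R_n\uparrow\infty$ so that the numbers $\delta_n=((1+|\tilde\tau(iR_n)|)/R_n)^{1/2}$ have a finite sum. On $[0,1]$ put
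\[
q=0,\qquad\D=1+\sum_n\delta_nR_n\chi_{[1-1/R_n,1]}.
\]
By \eqref{M}, the function $M$ of the interval $[0,1]$ satisfies $|M(iR_n)|\ge R_n\delta_n/6$ for large $n$. Hence $(1+|\tilde\tau(iR_n)|)/|M(iR_n)|\to0$. Formula \eqref{ub} at the point $1$ gives $u_{\pm iR_n}(1)\to0=y(1)$ and $u_{\pm iR_n}'(1)\to y'(1)$. So $u_{\pm iR_n}\to y$ on $[1,2]$, and \eqref{l1} shows that $A_{R_n}y\to0$ there. But $y\not\equiv0$ on $[1,2]$.

(iv) Put $\Phi(\l)=\f(b,\l)$. We first construct a weight for which $\Phi$ has distinct positive zeros $s_n$ with
\begin{equation}\label{small}
|s_n\Phi'(s_n)|<1/n.
\end{equation}
At a zero $s$ of $\Phi$, Lagrange's identity gives $\Phi'(s)=\|\f(\cdot,s)\|_\D^2/\f'(b,s)$.

A layer $(Z,L)$ is an interval of length $L/Z$ on which $\D=Z^2$. Its mass is $ZL$. Let $\l=z^2$ and $v=y'/z$. If $zL=\pi/2$, the layer maps the data $(y,v)$ to $(v/Z,-Zy)$. If $zL\in2\pi\mathbb N$, it leaves them unchanged. In either case, if the initial data $(y_0,v_0)$ satisfy $y_0v_0=0$, the layer contributes $\frac L2(Zy_0^2+v_0^2/Z)$ to $\|y\|_\D^2$.

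Start with the layer $(1,2\pi)$ and $z_0=1$. At step $n$ choose a large $z=z_n\in4z_{n-1}\mathbb N$, and put $L=\pi/(2z)$. Attach the layers $(z^{-1/2},L)$, $(z^{1/2},L)$ on the left, in this order from left to right, and the layer $(z^{3/4},L)$ on the right. At $\l=z^2$ the older layers leave the data unchanged. So the data of $\f$ for the $n$th equation evolve as
\[
(1,0)\to(0,-z^{-1/2})\to(-z^{-1},0)\to(0,z^{-1/4}).
\]
Thus $z^2$ is a zero of the corresponding function $\Phi_n$, the final value of $\f'$ is $z^{3/4}$, and
\[
\|\f\|_\D^2=\frac\pi{4z}\big(z^{-1/2}+z^{-3/2}+z^{-5/4}\big)+O(z^{-2}).
\]
Hence $z^2\Phi_n'(z^2)\sim\frac\pi4z^{-1/4}$, which is less than $1/n$ for large $z$.

The new layers have lengths and masses $O(z^{-1/4})$. So $\Phi_n\to\Phi_{n-1}$ locally uniformly as $z_n\to\infty$. Let $z_n$ grow fast enough. Then the layers fill a bounded interval $(a,b)$, the resulting weight is positive and integrable, and $\Phi_n\to\Phi$ locally uniformly. By Rouch\'e's theorem, each zero $z_n^2$ persists as a nearby zero $s_n$ of $\Phi$ satisfying \eqref{small}.

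Since $M(0)=0$ and the Dirichlet eigenvalues $\mu_j$ are positive,
\[
M(\l)=\gamma\l+\sum_jr_j\,\frac\l{\mu_j(\mu_j-\l)},\qquad\gamma\ge0,\quad r_j>0.
\]
Let $\tau\in\cN$ be the sum of the terms with poles $s_n$, the $n$th of them multiplied by $\epsilon_n=n^{-1/2}$. At $\l=iR$ all terms lie in the closed second quadrant. Hence $|\tau(iR)|\le C_n+\epsilon_n|M(iR)|$ for every $n$. Since $|M(iR)|\to\infty$, we get $\tau(iR)/M(iR)\to0$.

For $y\equiv1$ we have $f_y=0$, and \eqref{ub} gives
\[
\int_\bR\frac{\f(a,s)\wh y(s)}{s-\l}\,d\s=(G_\l y)(a)=\frac1\l\Big(\frac{\tau(\l)}{(\tau(\l)+M(\l))\Phi(\l)}-1\Big).
\]
This function is holomorphic on the negative half-axis, where $\tau$ and $M$ are negative. Taking the residue at $s_n$, we find that $S_Ry(a)$ has at $R=s_n$ a jump of modulus
\[
\frac{\epsilon_n}{1+\epsilon_n}\cdot\frac1{|s_n\Phi'(s_n)|}\ge\frac{\sqrt n}2.
\]
Therefore $S_Ry(a)$ is unbounded.
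\end{proof}

\end{document}
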